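\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\les}{\lesssim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\L}{\mathscr{L}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\bU}{\overline{\mathscr{U}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathsf{h}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lpot}{L^2_{\mathrm{pot}}}
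\newcommand{\Lcurl}{L^2_{\mathrm{curl}}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}

\numberwithin{equation}{section}

\title[Fluctuations in homogenization: a short proof]{A short proof of the scaling limit of fluctuations in stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gu and Mourrat on the Gaussian fluctuations of solutions to discrete elliptic equations with i.i.d.\ coefficients in dimension $d\ge3$. One application of the law of large numbers identifies the variance and shows that the limit is Gaussian. The only quantitative ingredient is an $\ell^p$ bound on the gradient of the solution, which we derive directly from the Sobolev and logarithmic Sobolev inequalities. We use no elliptic regularity theory, no rate of homogenization and no second order Poincar\'e inequality.

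\bigskip

\noindent \textsc{MSC 2020:} 35B27, 35R60, 60F05, 60G60.

\medskip

\noindent \textsc{Keywords:} stochastic homogenization, central limit theorem, Helffer-Sj\"ostrand representation, logarithmic Sobolev inequality.
\end{abstract}

\maketitle

\section{Heuristics}
\label{s:heu}

We first explain informally why the fluctuations can be computed from qualitative homogenization. Nothing in this section is used in the proofs.

Let the conductances on $\Z^d$ be $a_e=\eta(\zeta_e)$, where the $\zeta_e$ are independent standard Gaussians. Let $u$ and $v$ solve
\[
\nabla^*a\nabla u=\eps f(\eps\,\cdot),\qquad \nabla^*a\nabla v=\eps g(\eps\,\cdot),
\]
so that $\nabla u$ and $\nabla v$ are of order one on a region of diameter about $\eps^{-1}$. The quantity of interest is
\[
F=\eps^{\frac d2+1}\sum_x g(\eps x)\,\big(u(x)-\E\{u(x)\}\big).
\]
Because of the centering, $F$ is a small remainder that has been magnified. Replacing $u$ by its two-scale expansion in this formula even gives the wrong limit \cite[Section~3.2]{GM}. The derivative
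\[
\frac{\partial F}{\partial\zeta_e}=-\eps^{\frac d2}\,\eta'(\zeta_e)\,\nabla u(e)\,\nabla v(e)
\]
behaves much better. Its $\ell^2$ norm is of order one with no cancellation involved, so here we may replace $\nabla u$ and $\nabla v$ by their two-scale expansions, however slowly these converge.

The derivative is also all we need. With $\L$ the Ornstein-Uhlenbeck operator, Gaussian integration by parts gives
\[
\E\{F\varphi(F)\}=\E\{\Gamma\varphi'(F)\},\qquad \Gamma=\sum_e\frac{\partial F}{\partial\zeta_e}\,(1+\L)^{-1}\frac{\partial F}{\partial\zeta_e}.
\]
If the ``random variance'' $\Gamma$ is close to a constant $\sigma^2$, then $F$ is close in law to $N(0,\sigma^2)$. After the replacement above, $\Gamma$ is a spatial average of a stationary field against a slowly varying weight, and the law of large numbers applies.

One difficulty remains. Qualitative homogenization gives convergence of gradients in $L^2$, while $\Gamma$ contains products of four gradients. We therefore need a bound on $\nabla u$ in $L^p$ for some $p>4$. This is Proposition~\ref{p:grad} below.

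\section{Introduction}

\subsection{Main result}

Throughout, $d\ge3$. Let $e_1,\ldots,e_d$ be the canonical basis of $\R^d$, and let $\B$ be the set of edges $e=(x,x+e_i)$ of $\Z^d$. For such an edge we set $\underline e=x$ and $\nabla z(e)=z(x+e_i)-z(x)$, and we denote the adjoint of $\nabla$ by $\nabla^*$. Let $\P$ be the law on $\Omega=\R^\B$ under which the coordinates $(\zeta_e)$ are independent standard Gaussians. The conductances are $a_e=\eta(\zeta_e)$, where $\eta\in\C^1(\R)$ satisfies
\[
\Lambda^{-1}\le\eta\le\Lambda,\qquad |\eta'|\le\Lambda
\]
for some $\Lambda\ge1$. (In \cite{GM}, $\eta$ is also smooth and $\eta''$ is bounded.)

Let $G(x,y)$ be the Green function of $\nabla^*a\nabla$. Fix a continuous, compactly supported function $f\in\C_c(\R^d)$, and for $\eps\in(0,1]$ set
\[
u_\eps(x)=\eps^2\sum_{y\in\Z^d}G\Big(\frac x\eps,y\Big)f(\eps y)\qquad(x\in\eps\Z^d).
\]
The fluctuations of $u_\eps$ act on a test function $g\in\C_c(\R^d)$ by
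\[
\U_\eps^{(f)}(g)=\eps^{\frac d2}\sum_{x\in\eps\Z^d}\big(u_\eps(x)-\E\{u_\eps(x)\}\big)\,g(x).
\]
This distribution is a sum of Dirac masses. If each mass is spread uniformly over its cell, we get the piecewise constant field
\begin{equation}
\label{e:interp}
\bU_\eps^{(f)}(g)=\U_\eps^{(f)}(g^\eps),\qquad g^\eps(x)=\int_{[0,1)^d}g(x+\eps y)\,dy.
\end{equation}
For $\alpha<0$, let $\C^\alpha_\loc$ be the separable local H\"older space on $\R^d$ defined in \cite{FM}. We prove the following result, which is \cite[Theorem~2.1]{GM}.

\begin{thm}
\label{t:main}
Let $\U^{(f)}$ be the centered Gaussian field such that $\U^{(f)}(g)$ has variance
\begin{equation}
\label{e:var}
\sigma_g^2=\int_{\R^{2d}}\K_f(x,z)g(x)g(z)\,dx\,dz\qquad(g\in\C_c(\R^d)),
\end{equation}
where $\K_f$ is defined in \eqref{e:kernel}. As $\eps\to0$, the field $\bU^{(f)}_\eps$ converges in law to $\U^{(f)}$ in $\C^\alpha_\loc$ for every $\alpha<1-\frac d2$. The same holds for $\U^{(f)}_\eps$ for every $\alpha<-d$.
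\end{thm}

\begin{rem}
The statement in \cite{GM} does not distinguish between $\U_\eps^{(f)}$ and $\bU^{(f)}_\eps$. A Dirac mass belongs to $\C^\alpha_\loc$ only if $\alpha<-d$, so for $-d\le\alpha<1-\frac d2$ that statement has to be understood for an interpolation. We use the piecewise constant one, as \cite{FM} does for the Ising model. Theorem~\ref{t:main} thus covers the full range of exponents, as well as the literal statement whenever it makes sense.
\end{rem}

\begin{rem}
Besides the theorem, \cite{GM} obtains a rate for the normal approximation. Our argument gives no rate.
\end{rem}

We split the proof into convergence of the marginals and tightness.

\begin{prop}
\label{p:clt}
For every $g\in\C_c(\R^d)$, both $\U^{(f)}_\eps(g)$ and $\bU^{(f)}_\eps(g)$ converge in law to $N(0,\sigma_g^2)$ as $\eps\to0$.
\end{prop}

\begin{prop}
\label{p:tight}
Along any sequence $\eps\to0$, the fields $\bU^{(f)}_\eps$ are tight in $\C^\alpha_\loc$ for every $\alpha<1-\frac d2$, and the fields $\U^{(f)}_\eps$ are tight in $\C^\alpha_\loc$ for every $\alpha<-d$.
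\end{prop}

By linearity in $g$, Proposition~\ref{p:clt} identifies the finite-dimensional marginals of any limit point. These determine its law on $\C^\alpha_\loc$, so the two propositions imply Theorem~\ref{t:main}.

\subsection{Context}

The proof of Gu and Mourrat \cite{GM} builds on \cite{MO,MN}. It starts from the corrector bounds of Gloria and Otto \cite{GO} and the pointwise annealed Green function bounds of Marahrens and Otto \cite{MaO}. The variance is found from the Helffer-Sj\"ostrand formula \cite{HS} and a quantitative two-scale expansion of the Green function. Normality is proved separately, with Chatterjee's second order Poincar\'e inequality \cite{Ch}.

Duerinckx, Gloria and Otto \cite{DGO} later explained the limit through the homogenization commutator, with optimal rates and in greater generality; see also \cite{DO,DFG}, and \cite{AKM,GO2} for the corrector under finite range of dependence. The proofs in \cite{DGO,DO,DFG} use large-scale or annealed Calder\'on-Zygmund theory, bounds on the growth of the corrector and of the flux corrector, and second order Poincar\'e inequalities. Josien and Otto \cite{JO} gave a proof of the annealed Calder\'on-Zygmund estimate that avoids quenched regularity theory. These works prove more than Theorem~\ref{t:main}, and we use none of their results.

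Closest to our strategy is the central limit theorem for the effective conductance by Biskup, Salvi and Wolff \cite{BSW}. They too upgrade qualitative $L^2$ convergence of gradients by means of an $L^p$ bound with $p>4$, and then apply the ergodic theorem. They work with martingales, and they need a small ellipticity contrast because their $L^p$ bound is Meyers' estimate. In place of martingales we use the integration by parts behind the Malliavin-Stein method \cite{Ch,NP}. Combining the Helffer-Sj\"ostrand formula with qualitative homogenization to obtain a Gaussian limit goes back to Naddaf and Spencer \cite{NS}, for gradient fields.

Our $L^p$ bound holds at any contrast. Lemma~\ref{l:lsi}, and the idea of using its small constant to absorb a term, are due to Marahrens and Otto \cite{MaO}. They apply it to the Green function, starting from the pointwise bounds of Delmotte and Deuschel \cite{DD}, which rest on heat kernel estimates. We apply it to the solution itself and sum over the edges. Pointwise bounds then become unnecessary: it is enough to combine stationarity, used as in \cite{DD}, with the classical weak-type bound on $\nabla G$ (see \cite{GW}), whose proof takes a few lines. The qualitative two-scale expansion is classical \cite{Ko,PV,Ku,JKO}, and the route from moment bounds to tightness is that of \cite{MN,GM}.

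Apart from textbook analysis, we quote three results: the Sobolev inequality \eqref{e:sob}, the Gaussian logarithmic Sobolev inequality \eqref{e:gross}, and the general tightness criterion of \cite{FM} stated in Section~\ref{s:tight}. Everything else is proved here.

\subsection{Organization of the paper}

Section~\ref{s:setup} defines the limiting variance and fixes notation. Section~\ref{s:tools} contains the covariance formula, the gradient bound and the two-scale expansion. We show in Section~\ref{s:var} that the random variance converges, deduce Proposition~\ref{p:clt} in Section~\ref{s:gauss}, and prove Proposition~\ref{p:tight} in Section~\ref{s:tight}. The appendix gives the proofs of three standard lemmas.

\section{Setup}
\label{s:setup}

\subsection{The limiting variance}

Let $(\tau_x\zeta)_e=\zeta_{x+e}$. For a random variable $\psi$, set
\[
D_j\psi=\psi\circ\tau_{e_j}-\psi,\qquad D_j^*\psi=\psi\circ\tau_{-e_j}-\psi.
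\]
We identify vector fields on $\Z^d$ with functions on $\B$. We extend a random variable $\psi$ and a random vector $Z$ to stationary fields by $\psi(x)=\psi\circ\tau_x$ and $Z(e)=Z_j\circ\tau_x$ for $e=(x,x+e_j)$. We also write $e_j$ for the edge $(0,e_j)$, and $a=\mathrm{diag}(a_{e_1},\ldots,a_{e_d})$.

Let $\Lpot$ be the closure of $\{D\psi:\psi\in L^2(\Omega)\}$ in $L^2(\Omega;\R^d)$. By the Lax-Milgram lemma, there is a unique $\Phi_i\in\Lpot$ such that
\[
a\Psi_i\perp\Lpot,\qquad\text{where }\Psi_i=e_i+\Phi_i.
\]
The vector $\Phi_i$ is the gradient of the corrector, denoted by $D\phi_i$ in \cite{GM}. We will not need the corrector itself. The homogenized matrix is defined by $a_\h e_i=\E\{a\Psi_i\}$. It is symmetric and positive definite, since $e_j\cdot a_\h e_i=\E\{\Psi_j\cdot a\Psi_i\}$ and $\E\{\Psi_i\}=e_i$.

Let $\cG_\h$ be the Green function of $-\nabla\cdot a_\h\nabla$ on $\R^d$, and set $u_\h=\cG_\h*f$ and $v_\h=\cG_\h*g$. Since $|\nabla\cG_\h(x)|\le C|x|^{1-d}$, these functions are $\C^1$ and
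\begin{equation}
\label{e:decay}
|\nabla u_\h(x)|+|\nabla v_\h(x)|\le C(1+|x|)^{1-d}.
\end{equation}
In particular, the Riemann sums of any product of two or more of their first derivatives converge to its integral.

Write $\partial_e=\partial/\partial\zeta_e$. The normalized Hermite polynomials $\He_m$, indexed by the finitely supported maps $m:\B\to\{0,1,\ldots\}$, form an orthonormal basis of $L^2(\Omega)$. The Ornstein-Uhlenbeck operator $\L=\sum_e(\zeta_e-\partial_e)\partial_e$ acts by $\L\He_m=|m|\He_m$, where $|m|=\sum_em_e$. Hence $(1+\L)^{-1}$ is a contraction of $L^2(\Omega)$ that commutes with the shifts. Set
\begin{equation}
\label{e:K}
\Xi_{ij}(e)=\eta'(\zeta_e)\Psi_i(e)\Psi_j(e),\qquad
\tilde K_{ijkl}=\sum_{n=1}^d\E\big\{\Xi_{ij}(e_n)\,(1+\L)^{-1}\Xi_{kl}(e_n)\big\}.
\end{equation}
This is well defined because $\Psi_i\in L^4(\Omega)$, as we prove in Proposition~\ref{p:two}. The kernel in Theorem~\ref{t:main} is
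\begin{equation}
\label{e:kernel}
\begin{aligned}
\K_f(x,z)=\sum_{i,j,k,l}\tilde K_{ijkl}\int_{\R^{3d}}&\partial_{x_i}\cG_\h(v-x)\,\partial_{x_j}\cG_\h(v-y)\\
&\times\partial_{x_k}\cG_\h(v-z)\,\partial_{x_l}\cG_\h(v-w)\,f(y)f(w)\,dy\,dw\,dv.
\end{aligned}
\end{equation}
The bound \eqref{e:decay} also holds with $|\nabla\cG_\h|*|f|$ and $|\nabla\cG_\h|*|g|$ on the left, so Fubini's theorem turns \eqref{e:var} into
\begin{equation}
\label{e:var2}
\sigma_g^2=\sum_{i,j,k,l}\tilde K_{ijkl}\int_{\R^d}\partial_{x_i}v_\h\,\partial_{x_j}u_\h\,\partial_{x_k}v_\h\,\partial_{x_l}u_\h.
\end{equation}

\subsection{Deterministic bounds on solutions}

We write $A\les B$ for $A\le CB$ with $C$ independent of $\eps$ and $\zeta$. In this subsection $C$ depends only on $d$ and $\Lambda$.

Let $H$ be the space of functions $z:\Z^d\to\R$ that tend to zero at infinity and satisfy $\nabla z\in\ell^2$. For $t>0$, let $T_tz=\max(-t,\min(z,t))$. If $z\in H$, then $z-T_tz$ is finitely supported, and $\nabla T_tz\to0$ in $\ell^2$ as $t\to0$ by dominated convergence. The Sobolev inequality on $\Z^d$ (see \cite[Section~4]{Wo}),
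\begin{equation}
\label{e:sob}
\|z\|_{\ell^{2d/(d-2)}}\les\|\nabla z\|_{\ell^2},
\end{equation}
therefore extends from finitely supported functions to $H$. It follows that $H$ is a Hilbert space in which these functions are dense. For finitely supported $\rho$, the function $G\rho=\sum_yG(\cdot,y)\rho(y)$ is the unique element of $H$ such that
\[
\sum_ea_e\nabla G\rho(e)\nabla z(e)=\sum_x\rho(x)z(x)\qquad(z\in H).
\]
Taking $z=G\rho$ gives the energy estimate
\begin{equation}
\label{e:energy}
\|\nabla G\rho\|_{\ell^2}\les\|\rho\|_{\ell^{2_*}},\qquad 2_*=\frac{2d}{d+2}.
\end{equation}
The next lemma is all we need to know about the Green function. We write $\nabla G(e,y)$ for the gradient of $G(\cdot,y)$ along $e$.

\begin{lem}
\label{l:green}
For every $\zeta$ and every finite $A\subseteq\B$, we have $\sum_{e\in A}|\nabla G(e,0)|\les|A|^{1/d}$.
\end{lem}

\begin{proof}
Let $\gamma=G(\cdot,0)$. Since $|\nabla T_t\gamma|^2\le\nabla\gamma\,\nabla T_t\gamma$ on each edge, testing the equation with $T_t\gamma$ gives $\|\nabla T_t\gamma\|_{\ell^2}^2\le\Lambda t$. By \eqref{e:sob}, $\#\{|\gamma|\ge t\}\les t^{-d/(d-2)}$. An edge with $|\nabla\gamma|>s$ either has an endpoint in $\{|\gamma|\ge t\}$ or satisfies $|\nabla T_t\gamma|>s$. Choosing $t=s^{(d-2)/(d-1)}$, we get
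\[
\#\{|\nabla\gamma|>s\}\les t^{-\frac d{d-2}}+ts^{-2}=2s^{-\frac d{d-1}}.
\]
Hence $\sum_A|\nabla\gamma|\les\int_0^\infty\min(|A|,s^{-d/(d-1)})\,ds\les|A|^{1/d}$.
\end{proof}

\subsection{Notation}

\begin{itemize}
\item The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For a random function $h$ on $\B$, we set
\[
\|h\|_{p,\eps}=\Big(\eps^d\sum_{e\in\B}\E\{|h(e)|^p\}\Big)^{1/p}.
\]
\item For $\chi:\R^d\to\R$, we set $\chi_\eps(x)=\chi(\eps x)$ and $\chi_\eps(e)=\chi(\eps\underline e)$.
\item The rescaled gradient of $u_\eps$ and its two-scale expansion are
\[
X_f=\eps\nabla Gf_\eps,\qquad \bar X_f=\sum_i(\partial_{x_i}u_\h)_\eps\Psi_i.
\]
Both depend on $\eps$ and are linear in $f$. We define $X_g$ and $\bar X_g$ in the same way.
\item A function $F$ on $\Omega$ is \emph{regular} if it is bounded and continuous for the product topology, its partial derivatives $\partial_eF$ exist and are continuous, and $|\partial F|=(\sum_e|\partial_eF|^2)^{1/2}$ is bounded. We write $\|\partial F\|_p$ for the $L^p(\Omega)$ norm of $|\partial F|$. A $\C^1$ function of a regular function is regular.
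\end{itemize}
By Lemma~\ref{l:vd}, $\U^{(f)}_\eps(g)$ is regular and
\begin{equation}
\label{e:dF}
\partial_e\U_\eps^{(f)}(g)=-\eps^{\frac d2}\,\eta'(\zeta_e)X_f(e)X_g(e).
\end{equation}

\section{Gaussian calculus, a gradient bound, and the two-scale expansion}
\label{s:tools}

\subsection{Two facts from Gaussian calculus}

\begin{lem}[Helffer-Sj\"ostrand representation]
\label{l:hs}
For regular $F_1$ and $F_2$,
\[
\cov\{F_1,F_2\}=\sum_e\E\big\{\partial_eF_1\,(1+\L)^{-1}\partial_eF_2\big\}.
\]
In particular, $\var\{F_1\}\le\|\partial F_1\|_2^2$.
\end{lem}

\begin{proof}
Let $\hat F(m)=\E\{F\,\He_m\}$. Integration by parts gives $\widehat{\partial_eF}(m-1_e)=\sqrt{m_e}\,\hat F(m)$ whenever $m_e\ge1$. By Parseval's identity, the right-hand side equals
\[
\sum_e\sum_{m\ne0}\frac{m_e}{|m|}\hat F_1(m)\hat F_2(m)=\sum_{m\neq0}\hat F_1(m)\hat F_2(m)=\cov\{F_1,F_2\}.\qedhere
\]
\end{proof}

The logarithmic Sobolev inequality of Gross \cite{Gr} states that if $F$ is regular and $\E\{F^2\}=1$, then
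\begin{equation}
\label{e:gross}
\E\{F^2\log F^2\}\le2\|\partial F\|_2^2.
\end{equation}
(It extends from finitely many variables by taking conditional expectations.) We use it in the following form, which comes from \cite{MaO}.

\begin{lem}
\label{l:lsi}
For $p>2$, $\delta>0$ and regular $F$,
\[
\|F\|_p\le e^{p^2/(2\delta^2)}\|F\|_1+\delta\|\partial F\|_p.
\]
\end{lem}

\begin{proof}
We may assume that $\|F\|_p=1$ and $\delta\|\partial F\|_p<1$. Applying \eqref{e:gross} to $|F|^{p/2}$, and then H\"older's inequality, we find
\[
\E\{|F|^p\log|F|\}\le\frac p2\,\E\{|F|^{p-2}|\partial F|^2\}\le\frac p2\|\partial F\|_p^2\le\frac p{2\delta^2}.
\]
Jensen's inequality for the probability measure $|F|^p\,d\P$ now gives
\[
\log\|F\|_1=\log\E\{|F|^p|F|^{1-p}\}\ge(1-p)\,\E\{|F|^p\log|F|\}\ge-\frac{p^2}{2\delta^2}.\qedhere
\]
\end{proof}

\subsection{The gradient bound}

\begin{prop}
\label{p:grad}
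Let $p\ge2$, and let $\rho:\Z^d\to[-1,1]$ be deterministic and supported on at most $N$ sites. With a constant depending only on $d$, $\Lambda$ and $p$,
\[
\sum_{b\in\B}\E\{|\nabla G\rho(b)|^p\}\les N^{1+\frac pd}.
\]
\end{prop}

\begin{proof}
Let $u=G\rho$, and denote the left-hand side by $M$. By \eqref{e:energy},
\begin{equation}
\label{e:l2}
\sum_b|\nabla u(b)|^2\les N^{1+\frac2d}\qquad\text{for every }\zeta.
\end{equation}
This settles the case $p=2$ and shows that $M<\infty$. Let $p>2$. We apply Lemma~\ref{l:lsi} to each $\nabla u(b)$, raise to the power $p$ and sum over $b$:
\begin{equation}
\label{e:split}
M\le C_{p,\delta}\sum_b\|\nabla u(b)\|_1^p+(2\delta)^p\sum_b\|\partial\nabla u(b)\|_p^p.
\end{equation}

For the first sum, stationarity and Lemma~\ref{l:green} give
\[
\|\nabla u(b)\|_1\le\sum_{y:\rho(y)\ne0}\E\{|\nabla G(b,y)|\}=\E\Big\{\sum_{y:\rho(y)\ne0}|\nabla G(b-y,0)|\Big\}\les N^{\frac1d}.
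\]
Together with \eqref{e:l2}, this yields
\[
\sum_b\|\nabla u(b)\|_1^p\les N^{\frac{p-2}d}\sum_b\|\nabla u(b)\|_2^2\les N^{1+\frac pd}.
\]

For the second sum, Lemma~\ref{l:vd} gives $|\partial_e\nabla u(b)|\le\Lambda|P(b,e)\nabla u(e)|$, where every row and every column of the matrix $P$ has $\ell^2$ norm at most $\Lambda$. We use Jensen's inequality in $e$ and then sum over $b$:
\[
\sum_b|\partial\nabla u(b)|^p\le\Lambda^{2p-2}\sum_{b,e}P(b,e)^2|\nabla u(e)|^p\le\Lambda^{2p}\sum_e|\nabla u(e)|^p.
\]
With $\delta=1/(4\Lambda^2)$, the last term of \eqref{e:split} is therefore at most $M/2$, and can be absorbed in the left-hand side.
\end{proof}

We record the rescaled form of these bounds. Let $\eps\le\lambda\le1$, and suppose that $g$ vanishes outside some ball of radius $R\lambda$. Then $g_\eps$ is supported on $O((\lambda/\eps)^d)$ sites. By \eqref{e:l2} and Proposition~\ref{p:grad},
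\begin{equation}
\label{e:scaled}
\eps^d\sum_e|X_g(e)|^2\les\lambda^{d+2}\|g\|_\infty^2,\qquad \|X_g\|_{p,\eps}\les\lambda^{1+\frac dp}\|g\|_\infty\quad(p\ge2),
\end{equation}
with constants depending only on $d$, $\Lambda$, $p$ and $R$. The first bound holds for every $\zeta$. Taking $\lambda=1$ shows that $\|X_f\|_{p,\eps}\les1$.

\subsection{Qualitative two-scale expansion}

\begin{prop}
\label{p:two}
We have $\Psi_i\in L^p(\Omega)$ for every $p<\infty$. For every $f\in\C_c(\R^d)$, $\|X_f-\bar X_f\|_{4,\eps}\to0$ as $\eps\to0$.
\end{prop}

\begin{proof}
Steps 1--3 prove the classical fact that
\begin{equation}
\label{e:twoL2}
\|X_f-\bar X_f\|_{2,\eps}\to0,
\end{equation}
and Step 4 improves the exponent. Let $\Pi$ be the orthogonal projection of $\ell^2(\B)$ onto $\nabla H$. Let $\Lcurl$ be the closure in $L^2(\Omega;\R^d)$ of the set of vectors $(\sum_kD_k^*S_{jk})_j$ with $S_{jk}=-S_{kj}\in L^2(\Omega)$. By Lemma~\ref{l:flux}, the centered flux $q_i=a\Psi_i-a_\h e_i$ belongs to $\Lcurl$.

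\smallskip

\emph{Step 1.} We claim that for $\chi\in\C_c^\infty(\R^d)$,
\begin{equation}
\label{e:local}
\|(1-\Pi)(\chi_\eps Z)\|_{2,\eps}\to0\ \text{ if }Z\in\Lpot,\qquad
\|\Pi(\chi_\eps Z)\|_{2,\eps}\to0\ \text{ if }Z\in\Lcurl.
\end{equation}
Since $\|\chi_\eps Z\|_{2,\eps}\les\|Z\|_2$, we may assume by density that $Z=D\psi$ in the first case and that $Z_j=\sum_kD_k^*S_{jk}$ in the second. By the discrete product rule, $\chi_\eps Z$ is then within $O(\eps)$, for the norm $\|\cdot\|_{2,\eps}$, of
\[
\nabla(\chi_\eps\psi)\qquad\text{or}\qquad\Big(\sum_k\nabla_k^*(\chi_\eps S_{jk})\Big)_j
\]
respectively, where $\nabla_k^*z(x)=z(x-e_k)-z(x)$. The first field lies in $\nabla H$. The second is divergence-free by skew-symmetry, hence orthogonal to $\nabla H$.

\smallskip

\emph{Step 2.} We prove \eqref{e:twoL2} when $f=-\nabla\cdot a_\h\nabla w$ with $w\in\C^\infty_c(\R^d)$, so that $u_\h=w$. Let $Y=\sum_i(\partial_{x_i}w)_\eps e_i$. Then
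\[
\bar X_f=Y+\sum_i(\partial_{x_i}w)_\eps\Phi_i,\qquad a\bar X_f=a_\h Y+\sum_i(\partial_{x_i}w)_\eps q_i.
\]
By Taylor's formula, $\|Y-\nabla(\eps^{-1}w_\eps)\|_{2,\eps}\les\eps$. Likewise, the function
\[
\nabla^*(aX_f-a_\h Y)=\eps f_\eps-\nabla^*(a_\h Y)
\]
is $O(\eps^2)$ and is supported on $O(\eps^{-d})$ sites. Testing it against $z\in H$ and using \eqref{e:sob}, we get $\|\Pi(aX_f-a_\h Y)\|_{2,\eps}\les\eps^{\frac d2}\eps^2\eps^{-\frac{d+2}2}=\eps$. Set $r=X_f-\bar X_f$. Since $X_f\in\nabla H$, these two bounds and \eqref{e:local} show that
\[
\|(1-\Pi)r\|_{2,\eps}+\|\Pi(ar)\|_{2,\eps}\to0.
\]
Now in $\ell^2(\B)$ we have
\[
\Lambda^{-1}\|r\|^2\le\langle r,ar\rangle=\langle r,\Pi(ar)\rangle+\langle(1-\Pi)r,ar\rangle\le\|r\|\big(\|\Pi(ar)\|+\Lambda\|(1-\Pi)r\|\big),
\]
and \eqref{e:twoL2} follows.

\smallskip

\emph{Step 3.} For any $f\in\C_c(\R^d)$, by \eqref{e:energy} and the convergence of Riemann sums,
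\[
\limsup_{\eps\to0}\big(\|X_f\|_{2,\eps}+\|\bar X_f\|_{2,\eps}\big)\les\|f\|_{L^{2_*}}+\|\nabla u_\h\|_{L^2}\les\|f\|_{L^{2_*}}.
\]
The last step is the energy estimate on $\R^d$, and the constants depend only on $d$ and $\Lambda$. The functions treated in Step 2 are dense in $L^{2_*}(\R^d)$: an element of the dual space $L^{2d/(d-2)}(\R^d)$ that annihilates all of them is $a_\h$-harmonic, hence zero by the mean value property. By linearity, \eqref{e:twoL2} holds for every $f$.

\smallskip

\emph{Step 4.} Apply Step 2 to a function $w$ with $w(x)=x_i$ near $[0,1]^d$. Pick a site $x$ uniformly in $\Z^d\cap[0,\eps^{-1})^d$, independently of $\zeta$. The vector $\bar X_f(x)=\Psi_i\circ\tau_x$ has the law of $\Psi_i$, so by \eqref{e:twoL2}, $X_f(x)$ converges in law to $\Psi_i$. Its $p$-th moment is bounded by \eqref{e:scaled}, and Fatou's lemma gives $\Psi_i\in L^p(\Omega)$.

For general $f$, it follows from this and \eqref{e:decay} that $\|\bar X_f\|_{6,\eps}\les1$. Since also $\|X_f\|_{6,\eps}\les1$, H\"older's inequality gives
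\[
\|X_f-\bar X_f\|_{4,\eps}\le\|X_f-\bar X_f\|_{2,\eps}^{1/4}\,\|X_f-\bar X_f\|_{6,\eps}^{3/4}\to0.\qedhere
\]
\end{proof}

\section{Convergence of the random variance}
\label{s:var}

Fix $g\in\C_c(\R^d)$, and set
\[
F_\eps=\U_\eps^{(f)}(g),\qquad\Gamma_\eps=\sum_e\partial_eF_\eps\,(1+\L)^{-1}\partial_eF_\eps.
\]

\begin{prop}
\label{p:gamma}
As $\eps\to0$, $\Gamma_\eps\to\sigma_g^2$ in $L^1(\Omega)$.
\end{prop}

\begin{proof}
For random functions $V,V'$ on $\B$, let
\[
Q(V,V')=\eps^d\sum_eV(e)\,(1+\L)^{-1}V'(e).
\]
By the Cauchy-Schwarz inequality, $\|Q(V,V')\|_1\le\|V\|_{2,\eps}\|V'\|_{2,\eps}$. Take
\[
V(e)=\eta'(\zeta_e)X_g(e)X_f(e),\qquad\bar V(e)=\eta'(\zeta_e)\bar X_g(e)\bar X_f(e).
\]
Then $\Gamma_\eps=Q(V,V)$ by \eqref{e:dF}. By \eqref{e:scaled}, Proposition~\ref{p:two} and H\"older's inequality, $\|V\|_{2,\eps}\les1$ and $\|V-\bar V\|_{2,\eps}\to0$. Hence $\Gamma_\eps-Q(\bar V,\bar V)\to0$ in $L^1(\Omega)$.

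We have $\bar V=\sum_{i,j}(\partial_{x_i}v_\h\,\partial_{x_j}u_\h)_\eps\,\Xi_{ij}$, and $(1+\L)^{-1}$ commutes with the shifts. Therefore
\[
Q(\bar V,\bar V)=\sum_{i,j,k,l}\eps^d\sum_{x\in\Z^d}\big(\partial_{x_i}v_\h\,\partial_{x_j}u_\h\,\partial_{x_k}v_\h\,\partial_{x_l}u_\h\big)(\eps x)\ Y_{ijkl}\circ\tau_x,
\]
where $Y_{ijkl}=\sum_n\Xi_{ij}(e_n)(1+\L)^{-1}\Xi_{kl}(e_n)$ is integrable and has mean $\tilde K_{ijkl}$. In view of \eqref{e:decay}, the law of large numbers (Lemma~\ref{l:lln}) applies, and $Q(\bar V,\bar V)$ converges in $L^1(\Omega)$ to the right-hand side of \eqref{e:var2}.
\end{proof}

\section{The limit is Gaussian}
\label{s:gauss}

\begin{proof}[Proof of Proposition~\ref{p:clt}]
By Lemma~\ref{l:hs}, $\E\{\Gamma_\eps\}=\var\{F_\eps\}$, so $\sigma_g^2\ge0$. Let $\varphi_\eps(t)=\E\{e^{\mathrm itF_\eps}\}$. Since $F_\eps$ is centered, the same lemma applied to $e^{\mathrm itF_\eps}$ and $F_\eps$ gives
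\[
\varphi_\eps'(t)=\mathrm i\,\E\{e^{\mathrm itF_\eps}F_\eps\}=-t\,\E\{e^{\mathrm itF_\eps}\Gamma_\eps\}.
\]
Thus $|\varphi_\eps'(t)+\sigma_g^2t\varphi_\eps(t)|\le|t|\,\|\Gamma_\eps-\sigma_g^2\|_1$. Integrating the derivative of $e^{\sigma_g^2t^2/2}\varphi_\eps(t)$, we obtain
\[
\big|\varphi_\eps(t)-e^{-\sigma_g^2t^2/2}\big|\le\frac{t^2}2\,\|\Gamma_\eps-\sigma_g^2\|_1.
\]
By Proposition~\ref{p:gamma}, $F_\eps$ converges in law to $N(0,\sigma_g^2)$. This includes the case $\sigma_g^2=0$.

The difference $\bU_\eps^{(f)}(g)-\U_\eps^{(f)}(g)$ equals $\U_\eps^{(f)}(g^\eps-g)$, and the functions $g^\eps-g$ are supported in a fixed ball. By Lemma~\ref{l:hs}, \eqref{e:dF} and \eqref{e:scaled},
\[
\|\U_\eps^{(f)}(g^\eps-g)\|_2\les\|X_f\|_{4,\eps}\|X_{g^\eps-g}\|_{4,\eps}\les\|g^\eps-g\|_\infty\to0.
\]
So $\bU_\eps^{(f)}(g)$ has the same limit.
\end{proof}

\section{Tightness}
\label{s:tight}

Write $g_{\lambda,x}=\lambda^{-d}g((\cdot-x)/\lambda)$. We use the following criterion of Furlan and Mourrat \cite[Theorem~1.1]{FM}. Let $1\le p<\infty$ and $\beta<0$, and let $(\mathscr V_n)$ be a sequence of random linear forms on $\C_c(\R^d)$ such that for every $g\in\C_c(\R^d)$,
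\begin{equation}
\label{e:crit}
\sup_n\ \sup_{x\in\R^d}\ \sup_{0<\lambda\le1}\lambda^{-\beta}\|\mathscr V_n(g_{\lambda,x})\|_p<\infty.
\end{equation}
Then $(\mathscr V_n)$ is tight in $\C^\alpha_\loc$ for every $\alpha<\beta-\frac dp$. (Their theorem only requires \eqref{e:crit} for dyadic $\lambda$ and finitely many functions $g$.)

\begin{prop}
\label{p:moment}
Let $p>2$ and $R\ge1$. If $\eps\le\lambda\le1$ and $g\in\C_c(\R^d)$ vanishes outside some ball of radius $R\lambda$, then
\[
\|\U_\eps^{(f)}(g)\|_p\les\lambda^{1+\frac d2-\frac dp}\|g\|_\infty,
\]
with a constant depending only on $d$, $\Lambda$, $f$, $p$ and $R$.
\end{prop}

\begin{proof}
Assume that $\|g\|_\infty=1$, and let $F=\U_\eps^{(f)}(g)$. Since $F$ is centered, Lemma~\ref{l:hs} gives $\|F\|_1\le\|\partial F\|_2$. Lemma~\ref{l:lsi} with $\delta=1$ then gives $\|F\|_p\les\|\partial F\|_p$. By \eqref{e:dF} and Jensen's inequality with weights $X_g(e)^2$,
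\[
|\partial F|^p\les\Big(\eps^d\sum_eX_f(e)^2X_g(e)^2\Big)^{\frac p2}\le\Big(\eps^d\sum_eX_g(e)^2\Big)^{\frac p2-1}\eps^d\sum_e|X_f(e)|^pX_g(e)^2.
\]
We bound the first factor by the deterministic estimate in \eqref{e:scaled}, and the expectation of the second by H\"older's inequality:
\[
\|\partial F\|_p^p\les\lambda^{(d+2)(\frac p2-1)}\|X_f\|_{p+2,\eps}^p\|X_g\|_{p+2,\eps}^2\les\lambda^{(d+2)(\frac p2-1)+2}=\lambda^{p(1+\frac d2)-d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
Fix $g\in\C_c(\R^d)$ and $p>2$, and let $\mu=\max(\lambda,\eps)$. The functions $g_{\lambda,x}$ and $(g_{\lambda,x})^\eps$ both vanish outside a ball of radius $R\mu$, with $R$ depending only on $g$. The first is $O(\lambda^{-d})$. The second is bounded by $\min(\lambda^{-d}\|g\|_\infty,\eps^{-d}\|g\|_{L^1})$, so it is $O(\mu^{-d})$. Proposition~\ref{p:moment} at scale $\mu$ gives, uniformly in $x$,
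\[
\|\bU_\eps^{(f)}(g_{\lambda,x})\|_p\les\mu^{1-\frac d2-\frac dp}\le\lambda^{1-\frac d2-\frac dp},\qquad
\|\U_\eps^{(f)}(g_{\lambda,x})\|_p\les\lambda^{-d}.
\]
Thus \eqref{e:crit} holds with $\beta=1-\frac d2-\frac dp$ for $\bU_\eps^{(f)}$, and with $\beta=-d$ for $\U_\eps^{(f)}$. Taking $p$ large completes the proof.
\end{proof}

\appendix

\section{Three standard lemmas}

\begin{lem}[derivatives with respect to $\zeta_e$]
\label{l:vd}
Let $\rho,\tilde\rho$ be deterministic and finitely supported, and let $u=G\rho$ and $v=G\tilde\rho$. Then $\nabla u(b)$ and $\sum_x\tilde\rho(x)u(x)$ are regular, and
\[
\partial_e\nabla u(b)=-\eta'(\zeta_e)P(b,e)\nabla u(e),\qquad
\partial_e\sum_x\tilde\rho(x)u(x)=-\eta'(\zeta_e)\nabla u(e)\nabla v(e),
\]
where $P$ is a symmetric matrix, depending on $\zeta$, with $\sum_bP(b,e)^2\le\Lambda^2$ for every $e$.
\end{lem}

\begin{proof}
For $h\in\ell^2(\B)$, let $Ph$ be the unique element of $\nabla H$ such that $\langle aPh,\nabla z\rangle=\langle h,\nabla z\rangle$ for all $z\in H$. Then $\langle h',Ph\rangle=\langle aPh',Ph\rangle$, so $P$ is symmetric and has norm at most $\Lambda$. Set $P(b,e)=(P1_e)(b)$.

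Let $a'$ and $u'$ correspond to another environment $\zeta'$. Subtracting the equations for $u$ and $u'$ gives
\begin{equation}
\label{e:diff}
\langle a\nabla(u'-u),\nabla z\rangle=\langle(a-a')\nabla u',\nabla z\rangle\qquad(z\in H).
\end{equation}
Exchanging the roles of $\zeta$ and $\zeta'$, we deduce that $\|\nabla(u'-u)\|_{\ell^2}\le\Lambda\|(a'-a)\nabla u\|_{\ell^2}$. By dominated convergence, this tends to zero when $\zeta'\to\zeta$ coordinatewise. So $u\in H$ depends continuously on $\zeta$. The same is true of $P1_e=\nabla G(\nabla^*1_e)$.

If $\zeta'$ differs from $\zeta$ only at $e$, then \eqref{e:diff} and its special case $z=v$ read
\[
\nabla(u'-u)=(a_e-a_e')\nabla u'(e)\,P1_e,\qquad\sum_x\tilde\rho(x)(u'-u)(x)=(a_e-a'_e)\nabla u'(e)\nabla v(e).
\]
Dividing by $\zeta'_e-\zeta_e$ and letting $\zeta_e'\to\zeta_e$ gives the two formulas. The bounds required for regularity follow from \eqref{e:sob} and \eqref{e:energy}.
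\end{proof}

\begin{lem}[the centered flux is a limit of curls]
\label{l:flux}
The vector $q_i=a\Psi_i-a_\h e_i$ belongs to $\Lcurl$.
\end{lem}

\begin{proof}
Both $q_i$ and the elements of $\Lcurl$ are centered and orthogonal to $\Lpot$. Hence so is the component $Z$ of $q_i$ orthogonal to $\Lcurl$. Orthogonality to $\Lpot$ and to $\Lcurl$ means that $\sum_kD_k^*Z_k=0$ and $D_kZ_j=D_jZ_k$. Therefore
\[
\sum_kD_k^*D_kZ_j=D_j\sum_kD_k^*Z_k=0.
\]
Testing against $Z_j$ gives $DZ_j=0$. By ergodicity $Z$ is constant, and since it is centered, $Z=0$.
\end{proof}

\begin{lem}[law of large numbers]
\label{l:lln}
Let $Y\in L^1(\Omega)$, and let $\chi$ be continuous on $\R^d$ with $|\chi(x)|\les(1+|x|)^{-d-1}$. Then, as $\eps\to0$,
\[
\eps^d\sum_{x\in\Z^d}\chi(\eps x)\,Y\circ\tau_x\to\E\{Y\}\int_{\R^d}\chi\qquad\text{in }L^1(\Omega).
\]
\end{lem}

\begin{proof}
Both sides are linear in $Y$ and have $L^1$ norm $O(\|Y\|_1)$, uniformly in $\eps$. We may therefore assume that $Y$ is bounded and depends on finitely many coordinates. The mean of the left-hand side is then a convergent Riemann sum, and its variance is $O(\eps^{2d}\sum_x\chi(\eps x)^2)=O(\eps^d)$.
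\end{proof}

\end{document}
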